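\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\bP{\mathbb P}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\1{{\bf 1}}
\def\ord{\operatorname{ord}}
\def\Re{\operatorname{Re}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{On the density of the integers not of the form $p+2^a+2^b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Elliott--Halberstam conjecture, we show that the odd
integers not of the form $p+2^a+2^b$ have a natural density, and that
this density is zero unless they contain an infinite arithmetic
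progression. Under the same assumption, there is an absolute constant
$k$ such that almost every positive integer is the sum of a prime and
at most $k$ powers of $2$.
\end{abstract}
\maketitle

\section{Introduction}

In 1934, Romanoff \cite{Romanoff} showed that a positive proportion
of the integers can be written as $p+2^a$ with $p$ prime. Erd\H os
\cite{Erdos50} later used a covering system to construct an
arithmetic progression of odd numbers none of which has this form.
For two powers of $2$, Crocker \cite{Crocker} found infinitely many
odd exceptions by means of the Fermat numbers.

For $k\ge2$, let
$$
\cN_k=\{n\ge1:\ n\text{ is odd and }n\ne p+2^{a_1}+\cdots+2^{a_k}
\text{ for all }p\text{ and all }a_i\ge1\}.
$$
Allowing zero exponents changes $\cN_2$ only by a set of density
zero. Pan \cite{Pan} proved that $|\cN_2\cap[1,x]|\ge x^{1-o(1)}$,
and Ding, Sun and Zhao \cite{DSZ} recently sharpened his bound to
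$$
|\cN_2\cap[1,x]|\gg_\epsilon
x\exp\bigg(-(4+\epsilon)\log x\cdot\frac{\log\log\log x}{\log\log x}\bigg).
$$
These results are directed at a question which Erd\H os asked
repeatedly (see \cite{Erdos77}, \cite[A19]{Guy} and the references in
\cite{DSZ}): does $\cN_2$ have positive density? He believed that
covering congruences do not work for two powers of $2$. Coverings for
two powers of certain other bases have been constructed by Chen, Li,
Tang, Wang and Wang \cite{CLTWW}.

In the opposite direction, Gallagher \cite{Gallagher}, building on
Linnik \cite{Linnik}, proved that the upper density of $\cN_k$ tends
to $0$ as $k\to\infty$. Granville and Soundararajan \cite{GS}
conjectured that three powers suffice for every odd $n>1$, but it is
not known whether $\cN_k$ has density zero for any fixed $k$. The
method of Linnik and Gallagher bounds the number of prime pairs by a
sieve, and so loses a constant factor. Such a loss is affordable when
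there are two primes in the representation. For that problem see
\cite{LiLiu}, and \cite{Report}, which reports a result with three
powers depending on the Elliott--Halberstam conjecture and the
generalized Riemann hypothesis. With one prime the loss leaves a
positive proportion of integers undecided. Because of the parity
phenomenon \cite{Bombieri}, the sieve bound still loses a factor $2$
under the Elliott--Halberstam conjecture.

We shall overcome the parity obstruction in this problem. We use the
following weak form of the Elliott--Halberstam conjecture, in which
the residue does not depend on the modulus.

\medskip\noindent{\bf (EH)} {\it For all fixed $\vartheta<1$ and
$B>0$, uniformly for $0<|h|\le x$,}
$$
\sum_{\substack{d\le x^\vartheta\\ (d,h)=1}}
\bigg|\sum_{\substack{n\le x\\ n\equiv h\ ({\rm mod}\ d)}}\Lambda(n)
-\frac{x}{\varphi(d)}\bigg|\ll\frac{x}{(\log x)^B}.
$$

For $D\ge1$, let $\cC_k(D)$ be the set of odd $n\ge1$ such that
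$$
(n-2^{a_1}-\cdots-2^{a_k},\,2^D-1)>1\quad\text{for all }a_1,\ldots,a_k\ge1.
$$
This is a union of residue classes modulo $2(2^D-1)$. Every odd
modulus divides some $2^D-1$, so these sets account for all covering
congruences. Let $c_k$ be the supremum over $D$ of the density of
$\cC_k(D)$.

\begin{Thm}\label{t1}
Assume {\rm(EH)}. For every $k\ge2$, the set $\cN_k$ has natural
density $c_k$. In particular, either almost all odd integers are of
the form $p+2^a+2^b$, or some infinite arithmetic progression of odd
integers contains no number of this form.
\end{Thm}

Thus, under (EH), the answer to Erd\H os's question is affirmative if
and only if a covering exists. If he was right that there is none,
then even the upper density of $\cN_2$ is zero. We do not decide
whether $c_2=0$; the final Remark explains the difficulty. For large
$k$ we can exclude coverings, and so obtain density one in
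Gallagher's theorem.

\begin{Thm}\label{t2}
Assume {\rm(EH)}. There is an absolute constant $k_0$ such that
$\cN_k$ has density zero for all $k\ge k_0$. Hence almost every
positive integer is the sum of a prime and at most $k_0+1$ powers of
$2$, where $1$ counts as a power of $2$.
\end{Thm}

Both theorems rest on a mean square estimate. For a large integer $N$
put
$$
\cL=\log N,\qquad L=\lfloor\tfrac12\log_2N\rfloor,\qquad
z=e^{\sqrt{\cL}},\qquad\cP=\prod_{p\le z}p,
$$
where $\log_2$ is the logarithm to base $2$, and let
$$
\Lambda^\sharp(n)=\frac{\cP}{\varphi(\cP)}\1_{(n,\cP)=1},\qquad
f=(\Lambda-\Lambda^\sharp)\1_{[1,N]}.
$$
We write $\T=\R/\Z$, $e(x)=e^{2\pi ix}$,
$\hat v(\alpha)=\sum_nv(n)e(n\alpha)$ and
$G_A(\alpha)=\sum_{a\in A}e(2^a\alpha)$.

\begin{Thm}\label{t3}
Assume {\rm(EH)} and fix $0<\delta<1$. Uniformly for
$A\subseteq\{1,\ldots,L\}$,
$$
\int_{\{\alpha\in\T:\ |G_A(\alpha)|\ge\delta L\}}|\hat f(\alpha)|^2\,d\alpha
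\ll_\delta\frac{N}{\log N}.
$$
\end{Thm}

The point is that $\delta$ may be arbitrarily small, whereas pointwise
bounds for $\hat f$ handle only large values of $\delta$. As in the
asymptotic sieve of Friedlander and Iwaniec \cite{FI98}, we combine a
high level of distribution with a bilinear estimate. The main new
ingredient is Lemma \ref{l2}, which shows that the dilates of a set of
reals with biased binary digits overlap heavily only on a very thin
set. This lemma and the resulting estimate, Lemma \ref{l4}, are
unconditional. The hypothesis (EH) enters only through Lemma \ref{l5}.

Below, $p$ denotes a prime, and $\tau(n)$ and $\omega(n)$ count the
divisors and the distinct prime factors of $n$. For the fundamental
lemma of the sieve and the standard upper bound sieve we refer to
\cite{Opera}.

\section{Proof of Theorem \ref{t3}}

In this section implied constants may depend on parameters described
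as fixed, but never on $A$ or $N$. The first lemma is classical.

\begin{Lem}\label{l1}
Let $w\ge1$ and $A'\subseteq\{0,\ldots,w-1\}$.

{\rm(i)} $\int_\T|G_{A'}|^{2s}\le(256sw)^s$ for every integer $s\ge1$.

{\rm(ii)} For fixed $\eta>0$ there is $c(\eta)>0$ such that the set
where $|G_{A'}|\ge\eta w$ is covered by $O(2^{(1-c(\eta))w})$ arcs of
length $2^{-w}$.
\end{Lem}

\begin{proof}
Suppose that the elements of $A''\subseteq A'$ have the same parity.
No nonempty sum of distinct terms $\pm2^a$, $a\in A''$, with distinct
exponents vanishes. Since
$e^{\lambda y}\le\cosh\lambda+y\sinh\lambda$ for $|y|\le1$, we get
$$
\int_\T\exp\big(\lambda\Re(\xi G_{A''})\big)\le(\cosh\lambda)^w
\le e^{\lambda^2w/2}\qquad(|\xi|=1).
$$
Splitting $A'$ by parity and taking $\xi=\pm1,\pm i$, we see that
$|G_{A'}|\ge t$ on a set of measure at most $8e^{-t^2/(32w)}$. This
gives (i). It also gives (ii), because $G_{A'}$ varies by at most
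$2\pi$ on an arc of length $2^{-w}$.
\end{proof}

Given integers $a_0\ge0$ and $R,w\ge1$, and $\xi$ with $|\xi|=1$, let
$$
J_i=[a_0+(i-1)w,\,a_0+iw),\qquad
g_i(x)=\sum_{a\in A\cap J_i}e(2^{a-a_0-(i-1)w}x)
$$
for $1\le i\le R$. Lemma \ref{l1} applies to each $g_i$. Define
\begin{align*}
E(\eta)&=\{\alpha\in\T:\ \Re(\xi G_{A\cap J_i}(\alpha))\ge\eta w
\text{ for }1\le i\le R\},\\
E_0(\eta)&=\{\gamma\in\T:\ \Re(\xi g_i(2^{(i-1)w}\gamma))\ge\eta w
\text{ for }1\le i\le R\}.
\end{align*}
Then $\alpha\in E(\eta)$ if and only if $2^{a_0}\alpha\in E_0(\eta)$.

\begin{Lem}\label{l2}
Fix $0<\eta<1$. There are $\kappa>0$ and integers $K,R_0\ge2$,
depending only on $\eta$, with the following property. Fix $R\ge R_0$,
let $w$ be sufficiently large, and let $2^{2w}\le M\le2^{4w}$. Then
there are a set $\cB$ of $O(M2^{-\kappa w})$ integers, and a union
$Z\subseteq\T$ of $O(M^{2K})$ arcs of length $M2^{-(R-1)w}$, such that
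$$
|\{(m,\alpha):\ m\in(M,2M]\setminus\cB,\ \mu(m)\ne0,\
\alpha\in E(\eta),\ m\alpha=\beta\}|\ll M2^{-\kappa w}
$$
for every $\beta\in\T$ with $2^{a_0}\beta\notin Z$.
\end{Lem}

It is essential here that $K$ does not depend on $R$.

\begin{proof}
For squarefree $m$, the map $\alpha\mapsto2^{a_0}\alpha$ is at most
two-to-one on the solutions of $m\alpha=\beta$. So we may translate
$A$ and assume that $a_0=0$, and we then drop the condition
$\mu(m)\ne0$. Write $E=E(\eta)$. With $c=c(\eta^2/8)$ from Lemma
\ref{l1}, put
$$
\kappa=c/6,\qquad K=\max\big(2,\lceil48/(c\eta^2)\rceil\big).
$$
Define $\sigma>0$ by $\eta^{-2\sigma}=2^{\kappa/2}$, and choose
$R_0\ge2$ so that $(512\sigma/R_0)^\sigma\le2^{-4}$.

\medskip\noindent{\it Step 1: one modulus at a time.}
We average over the moduli by counting divisors, as is done for the
Chung--Diaconis--Graham process in \cite{EV}. Let
$$
r_m=\max_\beta|\{\alpha\in E:\ m\alpha=\beta\}|,\qquad
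s=\lceil\sigma w\rceil,\qquad G=G_{A\cap[0,Rw)}.
$$
Let $n_m$ count the $2s$-tuples from $A\cap[0,Rw)$ for which $m$
divides $h=\sum_{i\le s}(2^{a_i}-2^{b_i})$. Since $|G|\ge\eta Rw$ on
$E$, orthogonality gives
$$
r_m(\eta Rw)^{2s}\le\max_\beta\sum_{m\alpha=\beta}|G(\alpha)|^{2s}\le mn_m.
$$
By Lemma \ref{l1}(i), the number of tuples with $h=0$ is at most
$$
(256sRw)^s\le2^{-4w}(Rw)^{2s}.
$$
A nonzero $h$ satisfies $|h|\le s2^{Rw}$, so it has
$O(2^{\kappa w/2})$ divisors. Hence
$$
\sum_{M<m\le2M}r_m\ll M\eta^{-2s}\big(M2^{-4w}+2^{\kappa w/2}\big)
\ll M2^{\kappa w}.
$$
Therefore $\cB=\{m\in(M,2M]:r_m>2^{2\kappa w}\}$ has
$O(M2^{-\kappa w})$ elements. Put
$$
\cS(\beta)=\{m\in(M,2M]:\ \beta\in mE\},\qquad
Z_0=\{\beta:\ |\cS(\beta)|\ge M2^{-3\kappa w}\}.
$$
The required bound holds for $\beta\notin Z_0$, and it remains to
cover $Z_0$.

\medskip\noindent{\it Step 2: good tuples.}
Call a tuple $(m_1,\ldots,m_K)$ of integers in $(M,2M]$ good if
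\begin{equation}\label{good}
\bigg|\sum_{j=1}^Kg_i\Big(\frac{yM}{m_j}\Big)\bigg|\le\frac{\eta^2Kw}{2}
\qquad(1\le i\le R,\quad1\le|y|\le2^w).
\end{equation}
We claim that $\cS(\beta)^K$ contains a good tuple whenever
$\beta\in Z_0$.

Fix $i$ and $y\in[1,2^w]$. The numbers $yM/m$, $M<m\le2M$, lie in
$[y/2,y]$ and are spaced by at least $y/(4M)$. As $M\ge2^{2w}$, an arc
of $\T$ of length $2^{-w}$ contains
$$
\ll y\,(1+M2^{-w}/y)\ll M2^{-w}
$$
of them. By Lemma \ref{l1}(ii), only $O(M2^{-cw})$ values of $m$
satisfy $|g_i(yM/m)|\ge\eta^2w/8$. These form a proportion
$O(2^{-cw/2})$ of $\cS(\beta)$.

Choose $m_1,\ldots,m_K$ independently and uniformly from $\cS(\beta)$.
The probability that at least $\eta^2K/8$ of them are of this kind is
$O(2^{-c\eta^2Kw/16})=O(2^{-3w})$. Otherwise the sum in \eqref{good}
has modulus at most $\eta^2Kw/4$. So some tuple satisfies this
stronger bound for all $i$ and all $y\in2^{-w}\Z\cap[1,2^w]$. Moving
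$y$ by at most $2^{-w}$ changes the sum by at most $2\pi K$, and
negative $y$ are handled by conjugation. This proves the claim.

\medskip\noindent{\it Step 3: a good tuple almost determines $\beta$.}
Fix a good tuple and integers $0\le u_j<m_j$, and let
$$
Y=\{\beta\in[0,1):\ (\beta+u_j)/m_j\in E\text{ for }1\le j\le K\}.
$$
By Step 2, $Z_0$ is covered by at most $(2M)^{2K}$ such sets. We show
by induction on $i\le R$ that $Y$ is covered by $(4/\eta^2)^{i-1}$ or
fewer intervals of length $M2^{-(i-1)w}$. This is trivial for $i=1$.

For $i\ge2$ we use the duality argument of Hal\'asz and Montgomery
\cite{Montgomery}. Let $I$ be an interval of length $M2^{-(i-2)w}$,
and let $\beta_1,\ldots,\beta_n\in Y\cap I$ be spaced by at least
$M2^{-(i-1)w}$. Consider the vectors
$$
{\bf v}_l=\big(e(2^a(\beta_l+u_j)/m_j)\big)_{j\le K,\ a\in A\cap J_i}.
$$
For $l\ne l'$, the inner product $\langle{\bf v}_l,{\bf v}_{l'}\rangle$
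is the sum in \eqref{good} with $y=2^{(i-1)w}(\beta_l-\beta_{l'})/M$,
and $1\le|y|\le2^w$. Also, the sum of the coordinates of
$\xi{\bf v}_l$ has real part at least $\eta Kw$. By Cauchy's
inequality,
$$
(n\eta Kw)^2\le Kw\Big\|\sum_l{\bf v}_l\Big\|^2
\le Kw\Big(nKw+\frac{n^2\eta^2Kw}{2}\Big),
$$
whence $n\le2/\eta^2$. Taking a maximal spaced set, we cover $Y\cap I$
by at most $4/\eta^2$ intervals of length $M2^{-(i-1)w}$. This
completes the induction, and the case $i=R$ gives the lemma.
\end{proof}

\begin{Lem}\label{l3}
Fix $\theta,B,C>0$. Let $\chi$ be a character modulo $q\le N$, where
the odd part of $q$ is at most $\cL^C$. For $|t|\le N^2$ and
$N^\theta\le y\le N$,
$$
\sum_{m\le y}\mu(m)\chi(m)m^{it}\ll y\cL^{-B}.
$$
\end{Lem}

\begin{proof}
Iwaniec \cite[Theorem 2]{Iwaniec} proved that $L(\sigma+it,\chi)\ne0$
for
$$
\sigma>1-\frac{c_0}{\log\prod_{p\mid q}p+(\ell\log2\ell)^{3/4}},
\qquad\ell=\log(q(|t|+3)),
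$$
with $c_0>0$ absolute, apart from a possible real zero when $\chi$ is
real. (For $q\le2$, use the modulus $4$.) A real $\chi$ has conductor
at most $8\cL^C$, so Siegel's theorem applies to that zero. Thus there
are no zeros with $\sigma\ge1-\cL^{-4/5}$ and $|t|\le3N^2$. Perron's
formula, truncated at height $\exp(\cL^{1/10})$, now gives
$$
\sum_{n\le x}\Lambda(n)\chi(n)n^{it}
=\1_{\chi\text{ principal}}\frac{x^{1+it}}{1+it}
+O\big(x\exp(-\cL^{1/20})\big)
$$
for $y_0\le x\le N$, where $y_0=\exp(\cL^{9/10})$.

If $\chi$ is principal and $|t|\le\cL^{B+1}$, the lemma follows by
partial summation from the Siegel--Walfisz theorem for $\mu$ to the
modulus $\prod_{p\mid q}p$. In all other cases we have
$$
\sum_{x'<p\le x}\chi(p)p^{it}\ll x\cL^{-B-1}\qquad(y_0\le x'\le x\le N).
$$
Only $O(y\exp(-\theta\cL^{1/10}/2))$ integers $m\le y$ have no prime
factor above $y_0$. Write each remaining squarefree $m$ as $pm'$,
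where $p$ is its largest prime factor. Summing first over $p$ gives
$\ll\sum_{m'\le y}(y/m')\cL^{-B-1}\ll y\cL^{-B}$.
\end{proof}

Given $\eta$, we put from now on
\begin{equation}\label{SR}
S=32(K+1),\qquad R=\max(R_0,\,8S+1).
\end{equation}

\begin{Lem}\label{l4}
Fix $0<\eta<1$ and $\theta,B>0$. Suppose that $w\ge\theta\cL$ and that
the integers of $J_1,\ldots,J_R$ lie in $[1,L]$. Let
$I_1\subseteq(M,2M]$ and $I_2\subseteq(P,2P]$ be intervals, where
$$
2^{2w}\le M\le2^{4w},\qquad2^{Sw}\le P\le2^{2Sw},
$$
and let $|b(n)|\le\tau(n)^2$. Then
$$
U(\alpha)=\sum_{m\in I_1}\sum_{l\in I_2}\sum_{n\le N/(MP)}
\mu(m)\Lambda(l)b(n)e(mln\alpha)
$$
satisfies $\int_{E(\eta)}|U|^2\ll N\cL^{-B}$.
\end{Lem}

\begin{proof}
We begin with a general inequality. Let $\cM$ be a set of integers in
$(X,2X]$ and let $F\subseteq\T$ be measurable. Suppose that for each
$\beta$ at most $\rho X$ pairs $(m,\alpha)\in\cM\times F$ satisfy
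$m\alpha=\beta$. Let $|c_m|\le\cL$ and
$\|v\|_2^2\ll(N/X)\cL^{O(1)}$. Cauchy's inequality and the
substitution $\beta=m\alpha$ give
\begin{equation}\label{schur}
\int_F\Big|\sum_{m\in\cM}c_m\hat v(m\alpha)\Big|^2d\alpha
\ll\cL^2\rho X\|v\|_2^2\ll\rho N\cL^{O(1)}.
\end{equation}
We shall apply this to $U$ with either $m$ or $l$ as the outer
variable. When doing so we may discard the terms with $m\in\cB$, or
those with $l$ composite. Indeed, these involve $O(N^{1-c'})$
frequencies for some fixed $c'>0$, with coefficients $N^{o(1)}$, and
so are negligible by Parseval's identity.

Let $Z$ be as in Lemma \ref{l2} and let
$$
Z'=\{\gamma\in\T:\ m\gamma\in Z\text{ for some integer }m\in(M,2M]\}.
$$
This set is covered by $O(M^{2K+2})$ arcs of length $2^{-(R-1)w}$.
By \eqref{SR}, it is covered by $O(P^{1/4})$ arcs of length $P^{-4}$.
Call $\gamma$ major if it lies within $2P^{-3}$ of a reduced fraction
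$r/q$ with $q\le P^{1/2}$. Let $Q=\cL^C$, where $C$ is large in terms
of $B$ and $\eta$. We divide the points $\alpha\in E(\eta)$ into four
cases according to $\gamma=2^{a_0}\alpha$.

\medskip\noindent{\it Case 1: $\gamma\notin Z'$.}
Here $2^{a_0}m\alpha\notin Z$ for all $m\in I_1$. By Lemma \ref{l2},
we may apply \eqref{schur} in the variable $m$ with
$\rho\ll2^{-\kappa w}$.

\medskip
In the next two cases the outer variable is $l=p$. Since $p$ is odd,
$\alpha\mapsto\gamma$ is injective on the solutions of
$p\alpha=\beta$. So it suffices to count the pairs $(p,\gamma)$ with
$p\gamma=\beta'$, where $\beta'=2^{a_0}\beta$.

\medskip\noindent{\it Case 2: $\gamma\in Z'$ is not major.}
Suppose that $(p,\gamma)$ and $(p',\gamma')$ are distinct pairs with
$\gamma,\gamma'$ in the same arc of length $P^{-4}$. Then $p\ne p'$,
and $(p-p')\gamma=p'(\gamma'-\gamma)$ lies within $2P^{-3}$ of $0$.
As $\gamma$ is not major, $|p-p'|>P^{1/2}$. Each arc therefore
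contributes $O(P^{1/2})$ pairs, and \eqref{schur} applies with
$\rho\ll P^{-1/4}$.

\medskip\noindent{\it Case 3: $\gamma$ is major and the odd part of
$q$ exceeds $Q$.}
The fraction $pr/q$ is reduced and lies within $4P^{-2}$ of $\beta'$.
Distinct fractions with denominators at most $P^{1/2}$ are at least
$1/P$ apart, so $\beta'$ determines $q$ and $pr\bmod q$. Hence each
$r\bmod q$ gives $O(P/q)$ primes $p$, and each $p$ gives at most one
$\gamma$.

We next count the possible $r$. Since $\gamma\in E_0(\eta)$, we have
$|g_1(r/q)|\ge\eta w-2\pi$. Put $w'=\lfloor\log_2Q\rfloor$, and cut
$[0,w)$ into blocks of length $w'$ and a shorter remainder. One of the
blocks, starting at $j$ say, satisfies
$$
|G_{A_j}(2^jr/q)|\ge\eta w'/2,\qquad A_j=(A-a_0-j)\cap[0,w').
$$
As $r$ runs through all residues modulo $q$, the point $2^jr/q$ is
equidistributed on a subgroup of $\T$ of order greater than
$Q\ge2^{w'}$. By Lemma \ref{l1}(ii), there are
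$O(wqQ^{-c(\eta/2)})$ possible $r$. So \eqref{schur} applies with
$\rho\ll\cL Q^{-c(\eta/2)}$, which suffices if $C$ is large enough.

\medskip\noindent{\it Case 4: $\gamma$ is major and the odd part of
$q$ is at most $Q$.}
Put $q_1=2^{a_0}q\le N$. There are $O(Q\cL)$ possible values of $q_1$,
and we fix one of them. Then
\begin{equation}\label{arcs}
\alpha=r/q_1+\lambda,\qquad r\in\Z/q_1\Z,\qquad|\lambda|\le1/(q_1P^2).
\end{equation}
Write each squarefree $m$ as $dm'$ with $d=(m,q_1)\le2Q$ and
$(m',q_1)=1$, and fix $d$ as well. The corresponding part of $U$ is
$$
U_d(\alpha)=\sum_{\substack{dm'\in I_1\\ (m',q_1)=1}}\mu(m')\hat v(m'\alpha),
$$
where $v$ is supported on $[1,N]$ and $\|v\|_2^2\ll(N/M)\cL^{O(1)}$.

Fix a smooth $\Phi:\R\to[0,1]$, supported on $[-1/2,1/2]$ and equal to
$1$ on $[-1/4,1/4]$. On $\Z/q_1\Z\times\R$, with the product of
counting measure and Lebesgue measure, define
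$$
V(r,\lambda)=\hat v(r/q_1+\lambda)\Phi(q_1\lambda).
$$
By Parseval's identity, $\|V\|_2\le\|v\|_2$ and
$\|\lambda\,\partial_\lambda V\|_2\ll N\|v\|_2$. On the set
\eqref{arcs} we have
$U_d(\alpha)=\sum_{m'}\mu(m')V(m'r,m'\lambda)$.

Decompose $V$ orthogonally according to the characters $\chi$ of the
group $(\Z/q_1\Z)^*$, which acts unitarily on the first variable. Then
take the Fourier transform in $x$ of $e^{x/2}V(r,\pm e^x)$, with dual
variable $t$. The operator
$V\mapsto\sum_{m'}\mu(m')V(m'r,m'\lambda)$ becomes multiplication by
$$
\sum_{dm'\in I_1}\mu(m')\chi(m')(m')^{-1/2+it}.
$$
For $|t|\le N^2$ this is $O(M^{1/2}\cL^{-B'})$ for any fixed $B'$, by
Lemma \ref{l3} and partial summation. It is $O(M^{1/2})$ for all $t$,
and the derivative bound shows that the part of $V$ with $|t|>N^2$ has
norm $O(\|v\|_2/N)$. Hence the integral of $|U_d|^2$ over \eqref{arcs}
is $O(N\cL^{O(1)-2B'})$. We finish by choosing $B'$ large and summing
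over $d$ and $q_1$.
\end{proof}

\begin{Lem}\label{l5}
Assume {\rm(EH)}, and fix $\theta,B,C>0$. Uniformly for
$0<|h|\le N^{2/3}$,
$$
\sum_{d\le N^{1-\theta}}\tau(d)^C\max_I
\bigg|\sum_{\substack{n\in I\\ n\equiv h\ ({\rm mod}\ d)}}f(n)\bigg|
\ll N\cL^{-B},
$$
where $I$ runs over all intervals.
\end{Lem}

\begin{proof}
The inner sum is trivially $O(N\cL/d)$, so Cauchy's inequality reduces
the lemma to the case $C=0$. Rounding the endpoints of $I$ to multiples
of $N/\lceil\cL^{B+2}\rceil$ causes an acceptable error. It therefore
suffices to save an arbitrary power of $\cL$ for a single interval
$[1,y]$, where $N\cL^{-B-3}\le y\le N$.

By (EH), the contribution of $\Lambda$ may be replaced by
$\1_{(h,d)=1}\,y/\varphi(d)$. By the fundamental lemma, the
contribution of $\Lambda^\sharp$ is
$$
\1_{(h,d,\cP)=1}\,\frac yd\prod_{p\mid(d,\cP)}\Big(1-\frac1p\Big)^{-1}
+O\Big(\frac Nd\,e^{-c'\sqrt{\cL}}\Big)
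$$
for some fixed $c'>0$. The two main terms agree up to a factor
$1+O(\cL/z)$, unless $d$ and $h$ have a common prime factor above $z$.
Such $d$ contribute
$\ll N\cL^2\sum_{p\mid h,\,p>z}1/p\ll N\cL^3/z$.
\end{proof}

We now prove Theorem \ref{t3}. Put $\eta=\delta/10$, and define $S$
and $R$ by \eqref{SR}.

\medskip\noindent{\it Reduction to the sets $E(2\eta)$.}
Let $j_0=\lceil R/\eta\rceil$, and let $L_0$ be the largest multiple
of $R^{j_0}$ not exceeding $L$. If $|G_A(\alpha)|\ge\delta L$, then for
some $\xi\in\{\pm1,\pm i\}$ the sequence $\1_A(a)\Re(\xi e(2^a\alpha))$
has mean at least $5\eta$ on $[1,L_0]$. Cut this interval into $R$
equal parts. If one part has mean less than $2\eta$, then another has
mean exceeding that of the whole by at least $3\eta/R$. In that case
pass to the latter part and repeat.

All means are at most $1$, so the process stops in fewer than $j_0$
steps. Hence the domain of integration is covered by $O(1)$ sets
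$E(2\eta)$ whose blocks lie in $[1,L]$ and have $w\ge\theta\cL$, where
$\theta=\theta(\delta)>0$. Fix one of these sets.

\medskip\noindent{\it A majorant.}
Let $s=\lceil160\eta^{-2}\log\cL\rceil$ and
$$
H(x)=\sum_{s(1+3\eta/2)/2\le j\le s}\binom sj
\Big(\frac{1+x}2\Big)^j\Big(\frac{1-x}2\Big)^{s-j}.
$$
Then $0\le H\le1$ on $[-1,1]$. By Hoeffding's inequality,
$H\le\cL^{-20}$ on $[-1,\eta]$ and $H\ge1-\cL^{-20}$ on $[2\eta,1]$.
Put
$$
\Psi(\alpha)=\prod_{i=1}^RH\big(w^{-1}\Re(\xi G_{A\cap J_i}(\alpha))\big)
=\sum_h\nu(h)e(h\alpha).
$$
We have $0\le\Psi\le1$ everywhere, $\Psi\ge1/2$ on $E(2\eta)$, and
$\Psi\le\cL^{-20}$ outside $E(\eta)$. By Lemma \ref{l1}(ii),
$\nu(0)\ll\cL^{-20}$. The Fourier coefficients of each argument of $H$
have $\ell^1$ norm at most $1$, so
$$
\sum_h|\nu(h)|\le2^{Rs}\le\cL^{O(1)}.
$$
Also $\nu$ is supported on $|h|\le Rs2^L\le N^{2/3}$.

Let $g(n)=\sum_{h\ne0}\nu(h)f(n+h)$. Then $|g|\le\cL^{O(1)}$, and for
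every finitely supported $v$,
\begin{equation}\label{dual}
\sum_nv(n)g(n)=\int_\T(\Psi-\nu(0))\,\hat v\,\overline{\hat f}.
\end{equation}
Since $\|f\|_2^2\ll N\cL^2$, it is enough to prove that
\begin{equation}\label{goal}
\sum_{n\le N}(\Lambda(n)-\Lambda^\sharp(n))g(n)\ll N/\cL.
\end{equation}
By Lemma \ref{l5}, for all fixed $B$ and $C$,
\begin{equation}\label{typeI}
\sum_{d\le N^{1-\theta}}\tau(d)^C\max_I
\Big|\sum_{n\in I,\ d\mid n}g(n)\Big|\ll N\cL^{-B}.
\end{equation}
The fundamental lemma provides weights $|\lambda_d|\le1$, supported on
$d\le N^{1/2}$, with
$$
\sum_{n\le N}\Big|\1_{(n,\cP)=1}-\sum_{d\mid n}\lambda_d\Big|
\ll Ne^{-c'\sqrt{\cL}}.
$$
We may assume $\theta<1/2$. Then \eqref{typeI} disposes of the
contribution of $\Lambda^\sharp$ to \eqref{goal}.

\medskip\noindent{\it Decomposition of $\Lambda$.}
We use two identities of Vaughan's type \cite{Vaughan}. Put
$V_1=2^{2w}\ge N^\theta$ and $V_2=2^{Sw}$. Let $*$ denote Dirichlet
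convolution, and let subscripts indicate restriction of the argument.
Set
\begin{align*}
\rho_1&=\mu_{>V_1}*1=\1_{\{1\}}-\mu_{\le V_1}*1,\\
\rho_2&=\Lambda_{>V_2}*1=\log-\Lambda_{\le V_2}*1.
\end{align*}
Let $\rho_i'$ and $\rho_i''$ be the restrictions of $\rho_i$ to
$n\le V_i^2$ and $n>V_i^2$. From $\Lambda=\Lambda_{\le V_2}+\mu*\rho_2$
and $\mu=\mu_{\le V_1}+\mu*\rho_1$ we obtain
$$
\Lambda=\Lambda_{\le V_2}+\mu_{\le V_1}*\rho_2'+\mu*\rho_2''
+\mu*\rho_1''*\rho_2'+\mu*\rho_1'*\rho_2'.
$$
The first two terms are supported on $n\le V_1V_2^2\le N^{1/2}$ and
are negligible. In the next two, insert the second formula for
$\rho_i$ into $\rho_i''$. Each resulting sum has a variable exceeding
$V_1$ which, when the other variables are fixed, runs over an interval
with weight $1$ or $\log$. So \eqref{typeI} applies to these terms.

The last term contributes
$$
\sum\mu(m)\Lambda(l)\mu(d)\,g(mlj_1j_2d),
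$$
where $m>V_1$, $l>V_2$, and
\begin{equation}\label{cut}
mj_1\le V_1^2,\qquad lj_2\le V_2^2,\qquad mlj_1j_2d\le N.
\end{equation}
Let $\Delta=\cL^{-B_1}$. Starting from $V_1$ and $V_2$, split the
ranges of $m$ and $l$ into intervals $(M,(1+\Delta)M]$ and
$(P,(1+\Delta)P]$, with $M\le V_1^2$ and $P\le V_2^2$. Replace $m$ and
$l$ by $M$ and $P$ in \eqref{cut}. In each term added in this way, $m$
or $l$ is confined by the other variables to an interval of relative
length $O(\Delta)$. There are thus $O(\Delta N\cL^4)$ added terms, and
they contribute $O(N/\cL)$ if $B_1$ is large in terms of $\delta$.

The modified sum is $\sum_nu(n)g(n)$, where $\hat u$ is a sum of
$O(\cL^2/\Delta^2)$ polynomials $U$ of the kind in Lemma \ref{l4}.
Hence $\int_{E(\eta)}|\hat u|^2\ll N\cL^{-4}$. Moreover $u$ is
supported on $[1,2N]$, and $|u(n)|$ is at most $\cL$ times the number
of ordered factorizations of $n$ into five factors. So
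$\|u\|_2^2\ll N\cL^{26}$. By \eqref{dual} and Cauchy's inequality,
$$
\sum_nu(n)g(n)\ll\bigg(\Big(\int_{E(\eta)}|\hat u|^2\Big)^{1/2}
+\cL^{-20}\|u\|_2\bigg)\|f\|_2\ll\frac N{\cL}.
$$
This gives \eqref{goal}, and Theorem \ref{t3} follows.\qed

\section{Proof of Theorem \ref{t1}}

Let $\Theta(D)=(2^D-1)/\varphi(2^D-1)$. Romanoff \cite{Romanoff}
proved that $\sum_{q\text{ odd}}\mu^2(q)/(q\ord_q(2))$ converges, and
Erd\H os \cite{Erdos71} proved that
$\sum_{d\mid2^D-1}1/d\ll\log\log D$ for large $D$. Since
$n/\varphi(n)\ll\sum_{d\mid n}\mu^2(d)/d$, these results give
\begin{equation}\label{theta}
\sum_{D\le x}\Theta(D)\ll x,\qquad\Theta(D)\ll\log\log D\quad(D\ge3).
\end{equation}

\begin{Lem}\label{l6}
For every $\epsilon>0$ there is $D$ such that, with $W=2(2^D-1)$,
$$
\sum_{\substack{q>1\\ (q,W)=1}}\frac{\mu^2(q)}{\varphi(q)\ord_q(2^D)}\le\epsilon.
$$
\end{Lem}

\begin{proof}
The sum of $\mu^2(q)/\varphi(q)$ over all $q\ge1$ with $(q,W)=1$ and
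$\ord_q(2^D)\mid t$ equals $\Theta(Dt)/\Theta(D)$. As
$1/j=\sum_{t\ge j}1/(t(t+1))$, the sum in the lemma is at most
$$
\sum_{t\ge1}\frac1{t(t+1)}\Big(\frac{\Theta(D\cdot t!)}{\Theta(D)}-1\Big).
$$
Let $D_0$ be large. By \eqref{theta}, we may choose $D\ge D_0$
maximizing $\Theta(D)/(\log\log D)^2$. Then
$$
\frac{\Theta(D\cdot t!)}{\Theta(D)}
\le\Big(\frac{\log\log(D\cdot t!)}{\log\log D}\Big)^2
\le\Big(1+\frac{\log(1+\log t!)}{\log\log D_0}\Big)^2.
$$
So the sum is $O(1/\log\log D_0)$.
\end{proof}

If $n\in\cC_k(D)$ equals $p+2^{a_1}+\cdots+2^{a_k}$, then
$p\mid2^D-1$. There are only $O_{D,k}((\log x)^k)$ such $n\le x$.
Hence the lower density of $\cN_k$ is at least $c_k$.

For the upper bound, fix $\epsilon>0$, and take $D$ and $W$ from Lemma
\ref{l6}. Let $r\bmod W$ be an odd class outside $\cC_k(D)$. We shall
show that $\cN_k$ has upper relative density at most $\epsilon$ in
this class. Choose $b_1,\ldots,b_k\ge1$ with
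$(r-\sum_i2^{b_i},W)=1$, and let
$$
A_i=\{1\le a\le L:\ a\equiv b_i\ ({\rm mod}\ D)\}.
$$
Let $h=2^{a_1}+\cdots+2^{a_k}$, with the $a_i\in A_i$ independent and
uniformly distributed. Then $h\le k\sqrt N$ and $(r-h,W)=1$.

The upper bound sieve gives
$\sum_n|f(n)f(n+j)|\ll N|j|/\varphi(|j|)$ for $0<|j|\le N$, and we
have $\sum_nf(n)^2\ll N\cL$. By \eqref{theta},
$$
\int_\T|\hat f|^2\frac{|G_{A_2}|^2}{|A_2|^2}
\ll\frac N{|A_2|}\Big(\cL+\sum_{j\le L}\Theta(j)\Big)\ll_DN.
$$
We use this where $|G_{A_1}|<\delta|A_1|$, and Theorem \ref{t3}
elsewhere. This gives
$$
\sum_n|\E f(n-h)|^2=\int_\T|\hat f|^2\prod_{i=1}^k\frac{|G_{A_i}|^2}{|A_i|^2}
\ll_D\delta^2N+O_{\delta,D}(N/\cL).
$$
Since $\delta>0$ is arbitrary,
\begin{equation}\label{model}
\sum_n|\E f(n-h)|^2=o(N).
\end{equation}

Put
$$
X(n)=\frac{\varphi(W)}W\,\E\Lambda(n-h),\qquad
X^\sharp(n)=\frac{\varphi(W)}W\,\E\Lambda^\sharp(n-h),
$$
and take means over $k\sqrt N<n\le N$ with $n\equiv r\ ({\rm mod}\ W)$.
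By the fundamental lemma, the mean of $X^\sharp$ is $1+o(1)$. Let $h'$
be an independent copy of $h$. Since $1-2/p\le(1-1/p)^2$, the same
lemma bounds the mean of $(X^\sharp)^2$ by $1+o(1)$ times
$$
\E\prod_{\substack{p\le z,\ p\nmid W\\ p\mid h-h'}}\Big(1+\frac1{p-1}\Big)
=\sum_{\substack{q\mid\cP\\ (q,W)=1}}\frac{\bP(q\mid h-h')}{\varphi(q)}.
$$
Fixing all the exponents except $a_1$, we find that
$$
\bP(q\mid h-h')\le\frac1{\ord_q(2^D)}+\frac1{|A_1|}.
$$
Also $\sum_{q\mid\cP}1/\varphi(q)\ll\sqrt{\cL}=o(|A_1|)$. By Lemma
\ref{l6}, the mean of $(X^\sharp-1)^2$ is at most $\epsilon+o(1)$. By
\eqref{model}, the same holds for $(X-1)^2$.

If $n\in\cN_k$, then $X(n)=0$ unless some $n-h$ is a proper prime
power, which happens for $o(N)$ values of $n$. This proves the claim
about the class $r\bmod W$. Thus the upper density of $\cN_k$ is at
most $c_k+\epsilon$ for every $\epsilon>0$, and $\cN_k$ has density
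$c_k$.

Finally, suppose that $c_k>0$, so that some $\cC_k(D)$ contains a
class $r$ modulo $2(2^D-1)$. Take a prime $t>D$ with $Dt^k<2^t-1$. The
numbers $p+2^{a_1}+\cdots+2^{a_k}$ with $p\mid2^D-1$ occupy at most
$Dt^k$ classes modulo $2^t-1$, so they miss some class $r'$. The two
moduli are coprime, and the positive integers lying in both $r$ and
$r'$ form an infinite arithmetic progression in $\cN_k$.\qed

\section{Proof of Theorem \ref{t2}}

By Theorem \ref{t1}, we need only show that for large $k$ all the sets
$\cC_k(D)$ are empty. Even integers are then handled by adding $2^0$.
This part is unconditional. It uses the distortion method of Balister,
Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{BBMST}, which grew out
of Hough's work \cite{Hough}, and the following two results of
Bourgain. The first is from \cite{BourgainZq}. The second is from
\cite{BourgainDH}, and is the case $Q=6$ of the statement in
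\cite[Theorem 3]{Shkredov}.

\begin{Lem}\label{l7}
There is $\epsilon_0>0$ such that, for all sufficiently large $m$ and
every subgroup $\Gamma$ of $(\Z/m\Z)^*$ with $|\Gamma|\ge m^{1/6}$,
$$
\max_{(r,m)=1}\Big|\sum_{x\in\Gamma}e(rx/m)\Big|\le|\Gamma|m^{-\epsilon_0}.
$$
\end{Lem}

\begin{Lem}\label{l8}
There is an integer $k_1$ such that, for every prime $q$ and every
subgroup $\Gamma$ of $(\Z/q\Z)^*$, the number of solutions in $\Gamma$
of $x_1+\cdots+x_{k_1}=x_1'+\cdots+x_{k_1}'$ is
$\ll|\Gamma|^{2k_1}(q^{-5/6}+|\Gamma|^{-6})$.
\end{Lem}

In this section $q$ and $q'$ are primes, implied constants are
absolute, and $k\ge\max(1/\epsilon_0,2k_1)$. Fix $n$ and $D$. By the
Chinese remainder theorem,
$$
\Omega=(\Z/D\Z)^k=\prod_{p\mid D}\Omega_p,
$$
where $\Omega_p$ is the $p$-primary component. Let $\bP$ be the
uniform measure on $\Omega$. For $q\mid2^D-1$, let
$\cB_q\subseteq\Omega$ be the event
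$q\mid n-2^{a_1}-\cdots-2^{a_k}$. We must find a point outside all the
$\cB_q$.

Put $d_q=\ord_q(2)$, and let $p_q$ be the largest prime factor of
$d_q$. The event $\cB_q$ depends only on the coordinates $p\mid d_q$.
At most $d$ primes have $d_q=d$, and each of them is $1$ modulo $d$.
Hence
\begin{equation}\label{recip}
\sum_{d_q=d,\ q\le d^3}\frac1q\ll\frac{\log d}d.
\end{equation}
Let $y$ be a large absolute constant and $Y=\exp((\log y)^2)$. Divide
the primes $q\mid2^D-1$ into the classes
\begin{align*}
\cQ_0&=\{q:\ p_q\le y,\ d_q\le Y\},\\
\cQ_1&=\{q\notin\cQ_0:\ q>d_q^3\},\\
\cQ_2&=\{q:\ p_q\le y,\ d_q>Y,\ q\le d_q^3\},\\
\cQ_3&=\{q:\ p_q>y,\ q\le d_q^3\}.
\end{align*}
Outside $\cQ_0$ we have $q>d_q>y$. Lemma \ref{l8} with Cauchy's
inequality, and Lemma \ref{l7} with Fourier inversion, give
respectively
\begin{equation}\label{single}
\bP(\cB_q)\ll d_q^{-5/2}\quad(q\in\cQ_1),\qquad
\bP(\cB_q)\le2/q\quad(q\in\cQ_2\cup\cQ_3).
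\end{equation}

For $q\in\cQ_3$ with $p_q=p$, let $\alpha_q$ be the conditional
probability of $\cB_q$ given the coordinates below $p$. When only the
$p$-component of $a_1$ varies, $2^{a_1}$ takes at least $p$ values
modulo $q$ equally often. So $\alpha_q\le1/p$ and
\begin{equation}\label{diag}
\E\alpha_q^2\le2/(pq).
\end{equation}
Let $q,q'\in\cQ_3$ be distinct with $p_q=p_{q'}=p$, and obtain
${\bf a}'$ from ${\bf a}\in\Omega$ by resampling the coordinate $p$.
Then $\E\alpha_q\alpha_{q'}$ is the probability that
${\bf a}\in\cB_q$ and ${\bf a}'\in\cB_{q'}$. The pairs
$(2^{a_i}\bmod q,\,2^{a_i'}\bmod q')$ are independent and uniformly
distributed on a subgroup of $(\Z/qq'\Z)^*$ containing $2$. Its order
is at least $\max(d_q,d_{q'})\ge(qq')^{1/6}$. Applying Lemma \ref{l7}
to the moduli $q$, $q'$ and $qq'$, we get
\begin{equation}\label{pair}
\E\alpha_q\alpha_{q'}\le
\frac{1+q^{1-k\epsilon_0}+(q')^{1-k\epsilon_0}+(qq')^{1-k\epsilon_0}}{qq'}
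\le\frac4{qq'}.
\end{equation}

Define a new probability measure $\bP'$ by choosing the coordinates in
increasing order of $p$. Those with $p\le y$ are chosen uniformly. For
$p>y$, put $\sigma_p=\sum_{q\in\cQ_3,\,p_q=p}\alpha_q$. If
$\sigma_p\le1/2$, choose the coordinate $p$ uniformly among the values
which avoid all the corresponding $\cB_q$. Otherwise choose it
uniformly in $\Omega_p$.

Each conditional distribution is at most twice the uniform one. Let
$F\ge0$ be a function which involves at most $j$ of the coordinates
$p>y$. Integrating out the coordinates in decreasing order gives
$\E'F\le2^j\E F$. Put
$$
T_p=\sum_{q\in\cQ_3,\ p_q=p}\frac{2^{\omega(d_q)}}q.
$$
By \eqref{recip} and Mertens' estimates, $T_p\ll(\log p)^3/p$. So
\eqref{diag} and \eqref{pair} yield
$$
\bP'\Big(\bigcup_{q\in\cQ_3}\cB_q\Big)\le4\sum_{p>y}\E'\sigma_p^2
\ll\sum_{p>y}\Big(T_p^2+\frac{T_p}p\Big)\ll y^{-1/2}.
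$$
By \eqref{single},
$$
\bP'\Big(\bigcup_{q\in\cQ_1}\cB_q\Big)
\ll\sum_{d>y}2^{\omega(d)}d^{-3/2}\ll y^{-1/3}.
$$
The events with $q\in\cQ_0\cup\cQ_2$ involve only coordinates $p\le y$,
where $\bP'$ and $\bP$ agree. By \eqref{recip}, \eqref{single} and
Rankin's trick,
$$
\bP'\Big(\bigcup_{q\in\cQ_2}\cB_q\Big)
\ll\sum_{\substack{d>Y\\ p\mid d\Rightarrow p\le y}}\frac{\log d}d
\ll Y^{-1/\log y}(\log y)^{O(1)}\ll y^{-1/2}.
$$

Let $W_0$ be the product of all odd primes $q$ with $\ord_q(2)\le Y$.
It does not depend on $D$, and $\log W_0\le Y^2$. Therefore
$\varphi(W_0)/W_0\gg(\log y)^{-2}$. The powers of $2$ modulo $W_0$
include both $1$ and $2$, so a sum of $k$ independent random powers of
$2$ tends to the uniform distribution modulo $W_0$ as $k\to\infty$.
Thus, for $k$ large in terms of $y$ alone,
$$
\bP'\Big(\Omega\setminus\bigcup_{q\in\cQ_0}\cB_q\Big)
\ge\frac{\varphi(W_0)}{2W_0}\gg(\log y)^{-2}.
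$$
The other three classes have total probability $O(y^{-1/3})$, which is
smaller when $y$ is large enough. Some point of $\Omega$ therefore
avoids every $\cB_q$, and $n\notin\cC_k(D)$. This proves Theorem
\ref{t2}.\qed

\begin{Rem}
A proof that $c_2=0$ would require new information on the Fermat
numbers $F_j=2^{2^j}+1$. Indeed, suppose that
$$
\sum_{j<m}\frac{\omega(F_j)-1}{2^{j+1}}\ge1
$$
for some $m$. Following Crocker \cite{Crocker}, take $n$ divisible by
one prime factor of each $F_j$ with $j<m$. This covers the pairs
$(a,b)$ with $a\not\equiv b\ ({\rm mod}\ 2^m)$. The displayed
inequality lets us assign a class $r_q\bmod2^{j+1}$ to each remaining
prime $q\mid F_j$ so that these classes cover $\Z$. The conditions
$n\equiv2^{r_q+1}\ ({\rm mod}\ q)$ then cover the other pairs, and so
$c_2>0$. Consequently a negative answer to Erd\H os's question implies
$\sum_{j\ge0}(\omega(F_j)-1)/2^{j+1}\le1$. As far as we know, even the
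convergence of this series is open.
\end{Rem}

\end{document}
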